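\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\title{Vertex ranking of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{proof}{\par\noindent\textbf{Proof.}\ }{\hfill$\Box$\medskip}
\newcommand{\Mad}{\mathrm{Mad}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dcup}{\mathbin{\dot{\cup}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
An \emph{$\ell$-ranking} of a graph $G$ colors its vertices with integers so that every path of length at most $\ell$ whose ends have the same color passes through a larger color. Let $\chi_\ell(G)$ be the least number of colors in an $\ell$-ranking. We determine the order of magnitude of the largest possible value of $\chi_2$ under a bound on the maximum average degree $\Mad(G)$, and of $\chi_\ell$ under a bound on the maximum degree. For fixed $\ell\ge2$, we show the following.
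\begin{enumerate}
\item If $G$ has $n$ vertices and $\Mad(G)\le d$, then $\chi_2(G)=O(d^{4/3}n^{1/3})$.
\item If $G$ has maximum degree $\Delta$, then $\chi_\ell(G)=O(\Delta^\ell/\ln\Delta)$.
\item Some graphs of maximum degree $\Delta$ have $\chi_\ell(G)=\Omega(\Delta^\ell/\ln\Delta)$.
\end{enumerate}
The first statement completes the solution of a problem of Karpas, Neiman and Smorodinsky. The second, with $\ell=2$, answers a question of Almeter \emph{et al.} Both come from partitions into layers of sets that are scattered in the graph induced by their own layer and the layers below it.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph and let $\ell$ be a positive integer. An \emph{$\ell$-ranking} of $G$ is a map $c:V(G)\to\mathbb{Z}$ with the following property: if two distinct vertices $u,v$ have $c(u)=c(v)$, then every $u$--$v$ path with at most $\ell$ edges has an internal vertex $z$ with $c(z)>c(u)$. The \emph{$\ell$-ranking number} $\chi_\ell(G)$ is the least number of colors in such a map.

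A 1-ranking is a proper coloring, and for $\ell\geq |V(G)|$ the number $\chi_\ell(G)$ is the treedepth of $G$. In a 2-ranking, any two color classes induce a star forest whose centers can be taken in the higher class. So 2-rankings lie between star colorings and distance-2 colorings. They were introduced by Karpas, Neiman and Smorodinsky \cite{KNS} as \emph{unique superior colorings}, and they are also called \emph{restricted star colorings}.

For two basic classes of sparse graphs, the order of magnitude of $\chi_2$ has remained unknown. The earlier bounds are as follows.

\begin{theorem}\label{known} Fix $d\ge2$.
\begin{enumerate}
\item[$(i)$] {\rm\cite{KNS}} Every $d$-degenerate graph on $n$ vertices has $\chi_2=O(\sqrt n)$, and some $2$-degenerate graphs on $n$ vertices have $\chi_2=\Omega(n^{1/3})$.
\item[$(ii)$] {\rm\cite{IMMR}} Every $d$-degenerate graph on $n$ vertices has $\chi_2=O(n^{1/3}\ln n)$.
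\item[$(iii)$] {\rm\cite{AD+}} Every graph of maximum degree $\Delta$ has $\chi_2\le\Delta^2+1$, and some have $\chi_2=\Omega(\Delta^2/\ln\Delta)$.
\end{enumerate}
\end{theorem}

Closing the gap in $(i)$ was posed as a problem in \cite{KNS}, and again by Bose, Dujmovi\'c, Javarsineh and Morin \cite{BDJM}. Iacono, Micek, Morin and Reed \cite{IMMR} reduced it to a logarithmic factor; their proof in fact gives $O(n^{1/3}\ln^{5/6}n)$. Almeter, Demircan, Kallmeyer, Milans and Winslow \cite{AD+} asked for the maximum of $\chi_2$ over graphs of maximum degree $\Delta$. The gap in $(iii)$ is recorded in both \cite{BDJM} and \cite{IMMR}.

\paragraph{}
We close both gaps, the second one for every $\ell$. Write $\Mad(G)$ for the largest average degree of a nonempty subgraph of $G$.

\begin{theorem}\label{res} Let $d\ge1$ and $\ell\ge2$ be integers, and let $\Delta$ be sufficiently large in terms of $\ell$.
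\begin{enumerate}
\item[$(i)$] If $G$ has $n$ vertices and $\Mad(G)\le d$, then $\chi_2(G)\le 10d\lceil (dn)^{1/3}\rceil$.
\item[$(ii)$] If $G$ has maximum degree at most $\Delta$, then $\chi_\ell(G)\le 10^4\Delta^\ell/\ln\Delta$.
\item[$(iii)$] Some graph $G$ of maximum degree at most $\Delta$ has $\chi_\ell(G)\ge c_\ell\Delta^\ell/\ln\Delta$, where $c_\ell>0$ depends only on $\ell$.
\end{enumerate}
\end{theorem}

A $d$-degenerate graph has $\Mad<2d$. Together with the lower bound in Theorem~\ref{known}~$(i)$, this gives the following.

\begin{corollary} Fix $d\ge2$ and $\ell\ge2$.
\begin{enumerate}
\item[$(i)$] The maximum of $\chi_2$ over $d$-degenerate graphs on $n$ vertices is $\Theta(n^{1/3})$.
\item[$(ii)$] The maximum of $\chi_\ell$ over graphs of maximum degree $\Delta$ is $\Theta(\Delta^\ell/\ln\Delta)$.
\end{enumerate}
\end{corollary}

\begin{remark}
Part $(ii)$ of Theorem~\ref{res} has no hypothesis on cliques or short cycles. In particular, it applies to the incidence graphs of projective planes, where a distance-2 coloring needs about $\Delta^2$ colors. Part $(iii)$ is new only for $\ell\ge3$.
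\end{remark}

Our partitions resemble one used by Bu, Cranston, Montassier, Raspaud and Wang \cite{BC+} for star colorings, which builds on an observation of Albertson \emph{et al.} \cite{AC+}. Call a set \emph{$\ell$-independent in $H$} if its vertices are pairwise at distance more than $\ell$ in $H$. From a bound on $\Mad(G)$, and with girth at least 6, Bu \emph{et al.} obtain a partition $V(G)=F\dcup I_1\dcup I_2$ in which $F$ induces a forest and:
\begin{itemize}
\item $I_1$ is 2-independent in $G[F\cup I_1]$;
\item $I_2$ is 2-independent in $G$.
\end{itemize}
Thus two vertices of $I_1$ may have common neighbors, provided these have all been moved up to $I_2$. The same relaxation appears in every layer of our partitions. The next statement is immediate on numbering the sets layer by layer.

\begin{observation}\label{layers}
Let $V(G)=V_1\dcup\cdots\dcup V_s$. If each $V_i$ is a union of at most $k_i$ sets that are $\ell$-independent in $G[V_1\cup\cdots\cup V_i]$, then $\chi_\ell(G)\le k_1+\cdots+k_s$.
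\end{observation}

For bounded $\Mad$, four layers suffice, and we find them by counting edges. For bounded degree, we choose the layers at random. Whether the common neighbors of two vertices all lie above them is then a random event. So the graph that has to be colored inside a layer behaves like a random graph, and this is the source of the factor $\ln\Delta$.

\paragraph{}
Sections~\ref{secMad}, \ref{secDelta} and \ref{secLower} contain the proofs of parts $(i)$, $(ii)$ and $(iii)$ of Theorem~\ref{res}. Section~\ref{secConc} discusses sharpness and what remains open.

\paragraph{Some notation and tools:}
The distance in $G$ is denoted by $\dist$, and $G[S]$ is the subgraph induced by $S$. Parts of a partition may be empty. We use the following standard results; see \cite{AS} for the first three.

\smallskip\noindent\emph{Local Lemma.} Consider finitely many events, each event $A$ being determined by a set $\mathrm{var}(A)$ from a family of independent random variables. With positive probability none of them occurs, provided one of the following holds.
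\begin{enumerate}
\item[(L1)] Each event has probability at most $p$ and shares variables with at most $q$ others, where $ep(q+1)\le1$.
\item[(L2)] For each variable $\xi$, we have $\sum_{A:\,\xi\in\mathrm{var}(A)}2^{|\mathrm{var}(A)|}\Pr(A)\le\frac12$.
\end{enumerate}
Condition (L2) is the general form of the lemma with $x_A=2^{|\mathrm{var}(A)|}\Pr(A)$. Indeed, the product of $1-x_B$ over the events $B$ that share a variable with $A$ is then at least $2^{-|\mathrm{var}(A)|}$.

\smallskip\noindent\emph{Chernoff bounds.} Let $X$ be a sum of independent variables with values in $[0,1]$. If $\mathbb{E}X\le\mu$, then $\Pr(X>2\mu)\le e^{-\mu/3}$. If $\mathbb{E}X\ge\mu$, then $\Pr(X<\mu/2)\le e^{-\mu/8}$.

\smallskip\noindent\emph{Janson's inequality.} Let $\mathcal{P}$ be a family of subgraphs of $K_n$, and let $\mu$ be the expected number of its members contained in $G(n,p)$. Let $\delta$ be the expected number of ordered pairs of distinct members that share an edge and are both contained in $G(n,p)$. Then $G(n,p)$ contains no member with probability at most $e^{-\mu+\delta/2}$.

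\smallskip\noindent\emph{Lov\'asz's partition} \cite{Lov}. For every positive integer $R$, the vertices of a graph of maximum degree at most $D$ can be split into $R$ sets, each inducing a graph of maximum degree at most $D/R$.

\section{Graphs with $\Mad(G)\le d$}\label{secMad}

Two devices in this section come from earlier work. Giving private top colors to a few vertices of large degree is from \cite{KNS}, and lifting the middle vertex of an offending path to a higher palette is from \cite{IMMR}. The proof in \cite{IMMR} uses about $\ln n$ layers. We avoid them by a standard closure operation on the set of vertices of large degree, after which only the total number of lifted vertices matters.

\begin{lemma}\label{greedy}
Let $d,t$ be positive integers, let $\Mad(H)\le d$, and let $X\subseteq V(H)$. Suppose that each vertex of $X$ has degree at most $t$ in $H$, and that each vertex of $H$ has at most $t$ neighbors in $X$.
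\begin{enumerate}
\item[$(a)$] $X$ has a partition into $2dt$ sets that are 2-independent in $H$.
\item[$(b)$] For every loopless multigraph $M$ on $X$, there is a partition of $X$ into $3dt$ sets that are 2-independent in $H$ such that at most $|E(M)|/(dt)$ edges of $M$ have both ends in the same set.
\end{enumerate}
\end{lemma}

\begin{proof}
Every subgraph of $H$ has a vertex of degree at most $d$. So we can order $V(H)$ in such a way that each vertex has at most $d$ earlier neighbors.

Fix $v\in X$. We count the earlier vertices of $X$ within distance 2 of $v$. An earlier neighbor $z$ of $v$ accounts for at most $t$ of them, namely $z$ itself and its neighbors in $X-v$. A later neighbor $z$ of $v$ accounts for at most $d-1$, since these and $v$ are all earlier neighbors of $z$. The total is at most $dt+t(d-1)<2dt$. Greedy coloring now gives $(a)$.

With $3dt$ colors, at least $dt$ colors are permitted at each vertex $v$. Choose a permitted color that makes the fewest edges of $M$ from $v$ to earlier vertices monochromatic. At most a fraction $1/(dt)$ of these edges become monochromatic, and summing over $v$ gives $(b)$.
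\end{proof}

\begin{lemma}\label{structureMad}
Let $G$ have $n$ vertices and $\Mad(G)\le d$, and put $t=\lceil(dn)^{1/3}\rceil$. There is a partition $V(G)=V_1\dcup V_2\dcup V_3\dcup T$ such that:
\begin{enumerate}
\item[P1.] $V_1$ is a union of $2dt$ sets that are 2-independent in $G[V_1]$;
\item[P2.] $V_2$ is a union of $3dt$ sets that are 2-independent in $G[V_1\cup V_2]$;
\item[P3.] $V_3$ is a union of $2dt$ sets that are 2-independent in $G[V_1\cup V_2\cup V_3]$;
\item[P4.] $|T|\le3dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_0$ be the set of vertices of degree more than $t$, so that $|B_0|\le dn/t$. Start with $B=B_0$. As long as some vertex outside $B$ has at least $d$ neighbors in $B$, add it to $B$. Each added vertex brings at least $d$ new edges into $G[B]$, and $G[B]$ has at most $d|B|/2$ edges. Hence $d(|B|-|B_0|)\le d|B|/2$, which gives
$$|B|\le 2dn/t.$$
Put $A=V(G)\setminus B$. Every vertex of $A$ has degree at most $t$ and has fewer than $d$ neighbors in $B$.

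Let $T_1$ be the set of vertices of degree more than $t$ in $G[B]$. Since $dn\le t^3$,
$$|T_1|\le d|B|/t\le 2d^2n/t^2\le 2dt.$$

Define a multigraph $M$ on $B\setminus T_1$ with one edge $uv$ for every path $uzv$ such that $u,v\in B\setminus T_1$ and $z\in A$. Then $|E(M)|\le d^2n/2$. Apply Lemma~\ref{greedy}~$(b)$ with $H=G[B\setminus T_1]$ and $X=B\setminus T_1$, and let $J_1,\dots,J_{3dt}$ be the resulting sets. Let $V_3$ consist of the vertices of $A$ that have two neighbors in the same $J_i$. Each of them yields its own edge of $M$ inside some $J_i$, so
$$|V_3|\le |E(M)|/(dt)\le dn/(2t).$$

Let $T_2$ be the set of vertices of $B$ with more than $t$ neighbors in $V_3$. There are at most $d|V_3|$ edges between $V_3$ and $B$, so $|T_2|\le d^2n/(2t^2)\le dt$. Now set
$$T=T_1\cup T_2,\qquad V_1=A\setminus V_3,\qquad V_2=B\setminus T.$$

Property P4 holds by the two estimates above. Property P1 is Lemma~\ref{greedy}~$(a)$ with $H=G[V_1]$ and $X=V_1$.

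For P2, take two vertices of $J_i\setminus T$. They are nonadjacent and have no common neighbor in $B\setminus T_1$, and each of their common neighbors in $A$ lies in $V_3$. So $J_i\setminus T$ is 2-independent in $G[V_1\cup V_2]$.

For P3, apply Lemma~\ref{greedy}~$(a)$ with $H=G-T$ and $X=V_3$. Its hypotheses hold because vertices of $A$ have degree at most $t$, and vertices of $B\setminus T$ have at most $t$ neighbors in $V_3$.
\end{proof}

\par\noindent\textbf{Proof of Theorem \ref{res} $(i)$}\\
Take the partition of Lemma~\ref{structureMad}. From the lowest colors to the highest, use:
\begin{itemize}
\item $2dt$ colors on $V_1$,
\item $3dt$ colors on $V_2$,
\item $2dt$ colors on $V_3$, and
\item a private color on each vertex of $T$.
\end{itemize}
Observation~\ref{layers} gives $\chi_2(G)\le10dt$. \hfill$\Box$

\section{Graphs with maximum degree $\Delta$}\label{secDelta}

Throughout this section, $\ell\ge2$ is fixed, $\Delta$ is large in terms of $\ell$, and $G$ has maximum degree at most $\Delta$. Put
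$$D=\Delta^{1/4},\qquad \Lambda=\lfloor\ln\Delta\rfloor,\qquad m=\lceil24\Delta^\ell/D\rceil.$$
For vertices $v,u$ with $\dist(v,u)=\ell$, let $Z(v,u)$ be the set of neighbors of $v$ at distance $\ell-1$ from $u$. Every $v$--$u$ path with at most $\ell$ edges has an internal vertex in $Z(v,u)$. Define
$$\omega(v,u)=\min\{|Z(v,u)|,\Lambda\}\ge1.$$
At most $\Delta^{\ell-1}$ vertices are at distance exactly $\ell-1$ from any given vertex. Hence, for each $v$,
\begin{equation}\label{total}
\sum_{u:\,\dist(v,u)=\ell}\omega(v,u)\le\Delta^\ell.
\end{equation}

The proof has two steps. We first split $V(G)$ into sets inside which different pairs are controlled by disjoint sets $Z(v,u)$. This step resembles the frugal colorings of Hind, Molloy and Reed \cite{HMR}. We then choose the layers at random and color each set greedily. The estimate for the number of available colors is the one behind the greedy coloring of random graphs by Grimmett and McDiarmid \cite{GM}.

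\begin{lemma}\label{frugal}
There is a partition of $V(G)$ into $m$ sets in which each set $W$ satisfies:
\begin{enumerate}
\item[S1.] $W$ is $(\ell-1)$-independent in $G$;
\item[S2.] if a vertex $z$ has a neighbor in $W$, then at most two vertices of $W$ are within distance $\ell-1$ of $z$;
\item[S3.] for each $v\in W$, the sum of $\omega(v,u)$ over the vertices $u\in W$ at distance $\ell$ from $v$ is at most $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vertex $v$ and $1\le i\le\Lambda$, let $N_i(v)$ be the set of vertices $u$ with $\dist(v,u)=\ell$ and $\omega(v,u)=i$, and put
$$t_i(v)=\left\lceil\frac{12|N_i(v)|}{m}+\frac{D}{2\Lambda^2}\right\rceil.$$
We call the following sets \emph{forbidden}:
\begin{enumerate}
\item[(1)] two vertices at distance at most $\ell-1$;
\item[(2)] three vertices $v,u,w$ such that some neighbor of $v$ is within distance $\ell-1$ of both $u$ and $w$;
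\item[(3)] a vertex $v$ together with $t_i(v)$ vertices of $N_i(v)$, for some $i$.
\end{enumerate}
Give the vertices independent uniform labels from $\{1,\dots,m\}$. A forbidden set $S$ gets a single label with probability $m^{1-|S|}$. To check (L2), we bound the sum of $2^{|S|}m^{1-|S|}$ over the forbidden sets $S$ containing a given vertex. Note that a ball of radius $r$ has at most $2\Delta^r$ vertices.

The vertex lies in at most $2\Delta^{\ell-1}$ sets of type (1), and these contribute $O(\Delta^{-3/4})$. It lies in at most $8\Delta^{2\ell-1}$ sets of type (2), and these contribute $O(\Delta^{2\ell-1}/m^2)=O(\Delta^{-1/2})$.

For type (3), fix $v$ and $i$, and write $t=t_i(v)$. All the sets belonging to $(v,i)$ together contribute at most
$$\binom{|N_i(v)|}{t}2^{t+1}m^{-t}\le2\left(\frac{2e|N_i(v)|}{mt}\right)^{t}\le 2^{1-t}\le2^{1-D/(2\Lambda^2)}.$$
Our vertex can occur in such a set for at most $2\Delta^\ell\Lambda$ pairs $(v,i)$, so type (3) contributes $o(1)$.

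Thus (L2) holds, and there is a labeling in which no forbidden set has a single label. Its label classes satisfy S1 and S2. By (\ref{total}), the sum in S3 is at most
$$\sum_{i=1}^{\Lambda}i\,(t_i(v)-1)\le\frac{12\Delta^\ell}{m}+\frac D2\le D.$$
\end{proof}

For $1\le j\le\Lambda-1$, put
$$s_j=\left\lceil\frac{160D}{\Lambda^2}\,\ln\frac{e\Lambda}{j}\right\rceil.$$

\begin{lemma}\label{structureDelta}
There is a partition $V(G)=V_{\Lambda-1}\dcup\cdots\dcup V_1\dcup T$ such that:
\begin{enumerate}
\item[P1.] each $V_j$ is a union of $ms_j$ sets that are $\ell$-independent in $G[V_{\Lambda-1}\cup\cdots\cup V_j]$;
\item[P2.] $T$ is a union of at most $m(4D/\Lambda+1)$ sets that are $\ell$-independent in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a partition given by Lemma~\ref{frugal}. For each of its sets $W$, let $H_W$ be the graph on $W$ in which two vertices are adjacent when their distance in $G$ is exactly $\ell$. By S3, its maximum degree is at most $D$. By S1, its independent sets are $\ell$-independent in $G$.

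Put $R=\lceil\Delta^{1/10}\rceil$. By Lov\'asz's partition, we split $W$ into \emph{batches} $W_1,\dots,W_R$, each inducing a subgraph of $H_W$ of maximum degree at most $D/R$. Order $W$ linearly, with $W_1$ first, then $W_2$, and so on. For each $W$ and each $1\le j\le\Lambda-1$, take a palette $\Phi(W,j)$ of $s_j$ colors, with all these palettes disjoint.

\medskip\noindent
\textbf{Claim 1:} For fixed $W$, the sets $Z(v,u)$ with $uv\in E(H_W)$ and $u$ earlier than $v$ are pairwise disjoint, and they are disjoint from $W$.

Let $z\in Z(v,u)$. Since $z$ is adjacent to $v$, property S1 gives $z\notin W$. By S2, the vertices of $W$ within distance $\ell-1$ of $z$ are exactly $u$ and $v$. So $z$ determines the pair $\{u,v\}$, and the order determines which of the two is $v$.

\medskip
We now describe the random construction. Each vertex $v$ of $G$ receives a \emph{depth} $x_v$, uniform in $\{0,\dots,\Lambda-1\}$, and an auxiliary variable $y_v$, uniform in $[0,1]$. All these variables are independent. In every set $W$ we treat the vertices in order, using the rules below. Let $v\in W$ have depth $j$.

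\begin{enumerate}
\item[(R1)] If $j\ge1$, a color $\alpha\in\Phi(W,j)$ is \emph{available} at $v$ when the following holds: for every $H_W$-neighbor $u$ of $v$ that lies in an earlier batch and has proposed $\alpha$, all vertices of $Z(v,u)$ have depth less than $j$.
\item[(R2)] If $j\ge1$ and at least $\Delta^{1/5}$ colors are available, then $v$ uses $y_v$ to \emph{propose} a uniformly random available color. Otherwise $v$ proposes nothing.
\item[(R3)] The vertex $v$ is \emph{kept} if it proposes a color that no earlier $H_W$-neighbor in its own batch has proposed. Otherwise $v$ is \emph{lifted}.
\end{enumerate}
Let $V_j$ be the set of kept vertices of depth $j$, and let $T$ be the set of lifted vertices. All vertices of depth 0 lie in $T$.

\medskip\noindent
\textbf{Claim 2:} Property P1 holds for every outcome.

Split $V_j$ according to the proposed colors. This gives $ms_j$ sets. Suppose that $u,v\in V_j$ propose the same color and are joined by a path $P$ with at most $\ell$ edges. They lie in the same set $W$, and by S1 they are adjacent in $H_W$. By (R3) they lie in different batches, say with $u$ in the earlier one. The path $P$ contains a vertex of $Z(v,u)$, and by (R1) this vertex has depth less than $j$. So $P$ is not contained in $G[V_{\Lambda-1}\cup\cdots\cup V_j]$.

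\medskip
Call $v\in W$ \emph{overloaded} if, for some $j\in\{0,\dots,\Lambda-1\}$, the sum of $\omega(v,u)$ over the $H_W$-neighbors $u$ of depth $j$ exceeds $2D/\Lambda$. This event depends only on the depths of the vertices of $W$. For each $j$, the sum has independent terms in $[0,\Lambda]$ and has mean at most $D/\Lambda$, by S3. The Chernoff bound gives
\begin{equation}\label{over}
\Pr(v\text{ is overloaded})\le\Lambda\, e^{-D/(3\Lambda^2)}.
\end{equation}

For the next two claims we fix $W$ and expose the variables in the following order. First expose the depths of all vertices of $W$. Then go through $W$ in order. At the turn of $v$, expose the depths in $Z(v,u)$ for all earlier $H_W$-neighbors $u$, and then expose $y_v$. By Claim~1, no variable is exposed twice. At the end of the turn of $v$, we know its proposal and whether it is lifted.

\medskip\noindent
\textbf{Claim 3:} Condition on everything exposed before the turn of $v$. If $v$ has positive depth and is not overloaded, then it is lifted with probability at most $1/\Lambda$.

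Let $j=x_v$. For $\alpha\in\Phi(W,j)$, let $\lambda_\alpha$ be the sum of $\omega(v,u)$ over the $H_W$-neighbors $u$ in earlier batches that have proposed $\alpha$. All these vertices $u$ have depth $j$, so $\sum_\alpha\lambda_\alpha\le2D/\Lambda$. Hence at least $s_j/2$ colors $\alpha$ satisfy
$$\lambda_\alpha\le\frac{4D}{\Lambda s_j}\le\frac{\Lambda}{40\ln(e\Lambda/j)}.$$
For such a color we have $\lambda_\alpha<\Lambda$, so every term $\omega(v,u)$ of $\lambda_\alpha$ equals $|Z(v,u)|$. Therefore $\alpha$ is available exactly when $\lambda_\alpha$ specified unexposed vertices all have depth less than $j$. This has probability
$$(j/\Lambda)^{\lambda_\alpha}\ge e^{-\Lambda/40}\ge\Delta^{-1/40}.$$
By Claim~1, different colors involve disjoint sets of vertices, so these events are independent. The expected number of them that occur is at least
$$\frac{80D}{\Lambda^2}\,\Delta^{-1/40}\ge2\Delta^{1/5}.$$
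By the Chernoff bound, $v$ proposes nothing with probability at most $\exp(-\Delta^{1/5}/4)$.

If $v$ does make a proposal, it chooses uniformly among at least $\Delta^{1/5}$ colors, and at most $D/R$ of these are ruled out by (R3). So the probability that $v$ is lifted is at most
$$\exp(-\Delta^{1/5}/4)+\frac{D}{R\Delta^{1/5}}\le\exp(-\Delta^{1/5}/4)+\Delta^{-1/20}\le\frac1\Lambda.$$

\medskip
For $v\in W$, let $E_v$ be the event that more than $4D/\Lambda$ of the $H_W$-neighbors of $v$ are lifted.

\medskip\noindent
\textbf{Claim 4:} $\Pr(E_v)\le\exp(-\Delta^{1/5})$.

Condition on the depths in $W$, and suppose that neither $v$ nor any of its $H_W$-neighbors is overloaded. Then at most $2D/\Lambda$ of these neighbors have depth 0. By Claim~3, each of the others is lifted with probability at most $1/\Lambda$, whatever happened before its turn. So the number of lifted neighbors of positive depth is stochastically dominated by a binomial variable of mean at most $D/\Lambda$. Combining the Chernoff bound with (\ref{over}), we get
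$$\Pr(E_v)\le(D+1)\Lambda\, e^{-D/(3\Lambda^2)}+e^{-D/(3\Lambda)}\le\exp(-\Delta^{1/5}).$$

\medskip
It remains to avoid all the events $E_v$, for all sets $W$ at once. Rule (R1) looks only at proposals in earlier batches. By induction on $i$, the proposal of a vertex of $W_i$ is therefore determined by the variables within distance $i\ell$ of it in $G$. So whether a vertex is lifted is determined within distance $(R+1)\ell$, and $E_v$ is determined within distance $(R+2)\ell$ of $v$. Consequently $E_v$ shares variables with at most
$$2\Delta^{2(R+2)\ell}=\exp\big(O(\Delta^{1/10}\ln\Delta)\big)$$
of the other events. By Claim~4 and (L1), there is an outcome in which no $E_v$ occurs.

In this outcome, each graph $H_W[T\cap W]$ has maximum degree at most $4D/\Lambda$. Its vertices can thus be split into at most $4D/\Lambda+1$ independent sets, and these are $\ell$-independent in $G$. This proves P2.
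\end{proof}

\par\noindent\textbf{Proof of Theorem \ref{res} $(ii)$}\\
Take the partition of Lemma~\ref{structureDelta}. From the lowest colors to the highest, use:
\begin{itemize}
\item $ms_j$ colors on $V_j$, for $j=\Lambda-1,\dots,1$, and
\item at most $m(4D/\Lambda+1)$ colors on $T$.
\end{itemize}
Since $\Lambda!\ge(\Lambda/e)^\Lambda$, we have $\sum_{j=1}^{\Lambda}\ln(e\Lambda/j)\le2\Lambda$, and so $\sum_js_j\le320D/\Lambda+\Lambda$. Observation~\ref{layers} gives
$$\chi_\ell(G)\le m\left(\frac{324D}{\Lambda}+\Lambda+1\right)\le\frac{25\Delta^\ell}{D}\cdot\frac{325D}{\Lambda}\le\frac{10^4\Delta^\ell}{\ln\Delta}.$$
\hfill$\Box$

\section{Graphs with large $\ell$-ranking number}\label{secLower}

Here we extend to all $\ell$ the random graph argument that Almeter \emph{et al.} \cite{AD+} gave for $\ell=2$, following Fertin, Raspaud and Reed \cite{FRR}. For longer paths, Janson's inequality takes the place of independence. Implied constants in this section may depend on $\ell$.

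\begin{lemma}\label{random}
Fix $\ell\ge2$ and put $K=8\cdot4^\ell$. For every large multiple $n$ of 8, there is a graph $G$ on $n$ vertices with maximum degree at most $2(Kn\ln n)^{1/\ell}$ and $\chi_\ell(G)>n/4$.
\end{lemma}

\begin{proof}
Let $G=G(n,p)$, where $np=(Kn\ln n)^{1/\ell}$, so that $n^{\ell-1}p^\ell=K\ln n$. By the Chernoff bound, with probability $1-o(1)$ all degrees are at most $2np$.

Suppose that $G$ has an $\ell$-ranking with at most $n/4$ colors. Sort the vertices by increasing color, and let $L$ be the first $n/2$ of them. The other $n/2$ vertices contain a family $\mathcal{M}$ of $n/8$ disjoint pairs, each pair having a single color. No vertex of $L$ has a larger color than any of these pairs. Hence $G$ contains no member of the family $\mathcal{P}$ of paths of length $\ell$ that join a pair of $\mathcal{M}$ and have all their internal vertices in $L$.

There are at most $2^nn^{n/4}\le e^{n\ln n}$ choices for $(L,\mathcal{M})$. Fix one of them. The expected number of members of $\mathcal{P}$ in $G$ is
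$$\mu\ge\frac n8\left(\frac n4\right)^{\ell-1}p^\ell=4n\ln n.$$

Fix $P\in\mathcal{P}$ and $1\le j\le\ell-1$. We show that only $O(n^{\ell-1-j})$ paths $P'\in\mathcal{P}$ share exactly $j$ edges with $P$. The shared edges form vertex-disjoint subpaths of $P'$.

\begin{enumerate}
\item[] \emph{Case 1: $P'$ has the same ends as $P$.} No shared subpath contains both ends. So at least $j$ internal vertices of $P'$ lie on $P$, which leaves $O(n^{\ell-1-j})$ choices.
\item[] \emph{Case 2: $P'$ joins another pair of $\mathcal{M}$.} The ends of $P'$ are not on $P$. So at least $j+1$ internal vertices of $P'$ lie on $P$, which leaves $O(n\cdot n^{\ell-2-j})$ choices.
\end{enumerate}
In the notation of Janson's inequality, it follows that
$$\delta\le\mu\sum_{j=1}^{\ell-1}O(n^{\ell-1-j}p^{\ell-j})=\mu\cdot O\!\left(\frac{\ln n}{np}\right)=o(\mu).$$
So $G$ contains no member of $\mathcal{P}$ with probability at most $e^{-\mu/2}\le e^{-2n\ln n}$. A union bound over $(L,\mathcal{M})$ shows that $\chi_\ell(G)>n/4$ with probability $1-o(1)$.
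\end{proof}

\par\noindent\textbf{Proof of Theorem \ref{res} $(iii)$}\\
Let $n$ be the largest multiple of 8 with $2(Kn\ln n)^{1/\ell}\le\Delta$. Then
$$n=(1+o(1))\frac{\Delta^\ell}{\ell\,2^\ell K\ln\Delta},$$
and the graph of Lemma~\ref{random} has the required properties. \hfill$\Box$

\section{Conclusion}\label{secConc}

Theorem~\ref{res} fixes the order of magnitude in both problems, though not the leading constants. To see how sharp part $(i)$ is in its two variables, consider the following function.

\begin{definition}
Let $f(n,d)$ be the maximum of $\chi_2(G)$ over all graphs $G$ with at most $n$ vertices and $\Mad(G)\le d$.
\end{definition}

The exponent of $n$ is optimal for every $d\ge4$, by \cite{KNS}. Here is a short verification. Take $k$ branch vertices, and give every two of them $k$ common neighbors of degree 2. This graph has at most $k^3$ vertices and is 2-degenerate, so its $\Mad$ is less than 4. In a 2-ranking with fewer than $k$ colors, two branch vertices $u,v$ have the same color. Their $k$ common neighbors must all have larger colors. These neighbors are adjacent to $u$, so their colors are distinct, which is a contradiction. Hence, for $d\ge4$,
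$$\lfloor n^{1/3}\rfloor\le f(n,d)\le10d\lceil(dn)^{1/3}\rceil.$$

The exponent $4/3$ of $d$ cannot be lowered either. Indeed, Lemma~\ref{random} with $\ell=2$ gives $f(n,d)>n/4$ for some $n=\Theta(d^2/\ln d)$.

\begin{problem}
What is the order of $f(n,d)$ when $n$ and $d$ both grow?
\end{problem}

Our treatment of bounded $\Mad$ covers only $\ell=2$. For $\ell\ge3$ and fixed $d$, the best upper bounds known to us remain those of \cite{IMMR}.

\begin{problem}
For fixed $\ell\ge3$ and $d\ge 2$, what is the order of the maximum of $\chi_\ell$ over $d$-degenerate graphs on $n$ vertices?
\end{problem}

\end{document}
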